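# A short proof of Gangl's functional equation for the 7-logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gangl's two-variable, 274-term functional equation for the 7-logarithm was proved by a computer calculation. We derive it by hand from the partial fraction expansion of a quotient of two binary sextics. The proof explains every coefficient, and it shows that the equation is the first member of an infinite family.

## 1. Introduction

Define $b_k$ by $\sum b_ks^k=2s/(e^{2s}-1)$. For $m\ge2$, Zagier's single-valued polylogarithm is
$$\mathcal L_m(z)=\Re_m\sum_{k=0}^{m-1}b_k\log^k|z|\;\mathrm{Li}_{m-k}(z),$$
where $\Re_m$ is the real part for odd $m$ and the imaginary part for even $m$. It is continuous on $\mathbb P^1(\mathbb C)$, vanishes at $0$ and $\infty$, and satisfies $\mathcal L_m(1/z)=(-1)^{m-1}\mathcal L_m(z)$. We extend it linearly to formal sums $\xi=\sum n_g[g]$.

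**Previous results.** Kummer found nontrivial functional equations for $m\le5$. Gangl found an infinite family for $m=6$ and a two-variable equation with 274 terms for $m=7$. The latter is the main result of [G1] (Theorem 5.1). Further equations up to weight 7 appear in [G2], and no nontrivial equation seems to be known in higher weight (see [CGR, §1]). The only proof of the 274-term equation that I know of is Gangl's, which checks the hypothesis of the following criterion by computer.

For a field $F$, write $\ell(g)$ for the class of $g$ in the additively written vector space $F^\times_{\mathbb Q}=F^\times\otimes\mathbb Q$. For $\xi=\sum n_g[g]$ with $n_g\in\mathbb Q$ and $g\in F\setminus\{0,1\}$, put
$$\Omega_m(\xi)=\sum n_g\,\ell(g)^{m-2}\otimes\big(\ell(g)\wedge\ell(1-g)\big)\in \mathrm{Sym}^{m-2}F^\times_{\mathbb Q}\otimes\textstyle\bigwedge^2F^\times_{\mathbb Q}.$$

**Zagier's criterion** [Z, Proposition 1]. *If $F=\mathbb C(t)$ and $\Omega_m(\xi)=0$, then $\mathcal L_m(\xi(t))$ is constant.*

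This standard fact is our only outside input. A proof is recalled in the appendix.

**What is new.** Section 3 replaces the computer calculation by a short argument in which $\Omega_7$ is never expanded. A general lemma shows that only those factors of $1-g$ that involve both variables need attention. One partial fraction expansion cancels all of them, and a limit finishes the proof.

Section 4 is not needed for this. It shows that the same proof gives an infinite family of equations in weight 7, which to my knowledge is new. It also gives a short proof of the weight 4 family of [G1].

## 2. The equation

We use the symmetric form of the equation found by Gangl [G1, §5.3], in homogeneous coordinates. All triples below have coordinate sum zero, and $S_3$ permutes their coordinates. Put
$$\langle x,y\rangle=x_1y_2-x_2y_1,\qquad x^m=x_1^{m_1}x_2^{m_2}x_3^{m_3}\quad(m\text{ an integer triple}).$$
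For $\rho\in S_3$ we have $\langle\rho x,\rho y\rangle=\operatorname{sgn}(\rho)\langle x,y\rangle$ and $(\rho x)^{\rho m}=x^m$. Set
$$\gamma=(1,-1,0),\qquad \eta=(1,1,-2),\qquad\lambda=(-1,-2,3),$$
$$R_1=S_3\gamma,\qquad R_2=S_3\eta,\qquad \omega(m)=1/\langle\lambda,m\rangle .$$

With $q=1-z+z^2$, let
$$f_1=\frac{-z}{q},\qquad f_2=\frac{z-1}{q},\qquad f_3=\frac{z(1-z)}{q},\qquad f=-f_1f_2f_3 .$$
The three functions $1+f_i$ are $(1-z)^2/q$, $z^2/q$ and $1/q$. Hence
$$\prod_i(w-f_i)=w^2(1+w)+f,\qquad \prod_i(1+f_i)=\prod_i f_i. \tag{1}$$
Let $X$ consist of the three triples $(-1-f_i(t),\,f_i(t),\,1)$. Define $Y$ in the same way with $u$ in place of $t$. Put $T=1/f(t)$ and $U=1/f(u)$. By (1), $x^\lambda=T$ for all $x\in X$ and $y^\lambda=U$ for all $y\in Y$.

Finally, put $c_1=-30$, $c_2=20/3$, $\kappa=29/20$, and
$$\begin{aligned}
\Xi={}&\sum_{k=1,2}c_k\sum_{\alpha,\beta\in R_k}\omega(\alpha)\omega(\beta)\sum_{x\in X,\ y\in Y}\Big[\frac{x^\alpha}{y^\beta}\Big]\\
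&+\sum_{1\ne\rho\in S_3}\omega(\rho\lambda)\Big(\sum_{x\in X}\Big[\frac{x^{\rho\lambda}}U\Big]+\sum_{y\in Y}\Big[\frac T{y^{\rho\lambda}}\Big]\Big)-\kappa\Big[\frac TU\Big].
\end{aligned}\tag{2}$$
Up to inversion of arguments, this has $162+81+30+1=274$ terms.

**Theorem 1** (Gangl). *We have $\mathcal L_7(\Xi(t,u))=0$ for all $t,u\in\mathbb C$ with $f_j(t),f_j(u)\notin\{0,\infty\}$ for $j=1,2,3$.*

**Comparison with [G1, §5.1].** Gangl's label $(a,b)$ stands for the functions $f^af_i^{\,b-a}$. These are the $x^m$ with $m=(a,a+b,-2a-b)$, and then $\omega(m)=1/(a-b)$. The vector $\lambda$ has label $(-1,-1)$. The other labels are as follows.

| vectors | labels $(a,b)$ | values of $1/\omega$ |
|---|---|---|
| $R_1$ | $\pm(0,-1),\ \pm(1,-1),\ \pm(1,-2)$ | $\pm1,\ \pm2,\ \pm3$ |
| $R_2$ | $(1,0),\ (1,-3),\ (-2,3)$ | $1,\ 4,\ -5$ |
| $\rho\lambda$, $\rho\ne1$ | $(-2,1),\ (3,-5),\ (-1,4),\ (-2,5),\ (3,-4)$ | $-3,\ 8,\ -5,\ -7,\ 7$ |

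After identifying $[g]$ with $[1/g]$, the four kinds of terms in $105\,\Xi$ have coefficients
$$-6300\,\omega(\alpha)\omega(\beta),\qquad 700\,\omega(\alpha)\omega(\beta),\qquad 105\,\omega(\rho\lambda),\qquad -609/4.$$
These are the entries of Gangl's table, so his element $\xi_7$ equals $105\,\Xi$. We follow his definition $f=-f_1f_2f_3$. The closed form printed beside it in the arXiv version is missing a minus sign.

## 3. Proof of Theorem 1

### Step 1. Only the factors involving both variables matter

Let $F=\mathbb C(t,u)$. Let $p_1,\dots,p_r$ be rational functions of one variable whose logarithmic derivatives are linearly independent over $\mathbb C$. Let $H\subset F^\times_{\mathbb Q}$ be the subspace with basis $v_i=\ell(p_i(t))$, $w_i=\ell(p_i(u))$. For Theorem 1 we take the three functions $z$, $1-z$, $1-z+z^2$.

**Lemma 1.** *Let $\xi=\sum n_g[g]$ with all $\ell(g)\in H$. Suppose that*
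$$\Theta=\sum n_g\,\ell(g)^{m-1}\otimes\ell(1-g)$$
*vanishes in $\mathrm{Sym}^{m-1}H\otimes(F^\times_{\mathbb Q}/H)$. Then, away from the zeros and poles of the $p_i$, the function $E=\mathcal L_m(\xi)$ satisfies*
$$E(t,u)-E(t,u')-E(t',u)+E(t',u')=0. \tag{3}$$

*Proof.* Regard elements of $\mathrm{Sym}\,H\otimes\bigwedge H$ as polynomial differential forms in the variables $v_i,w_j$. By hypothesis $\Theta$ is such a 1-form. So $\Omega=\Omega_m(\xi)=d\Theta/(m-1)$ is a closed 2-form, say
$$\Omega=\sum_{i<j} A_{ij}\,dv_i\wedge dv_j+\sum_{i,j} B_{ij}\,dv_i\wedge dw_j+\sum_{i<j} C_{ij}\,dw_i\wedge dw_j .$$

Apply to the factor $\bigwedge^2$ the linear map $\ell(g)\wedge\ell(h)\mapsto d\log g\wedge d\log h$, whose values are 2-forms in $t,u$. This map kills every $\ell(g)\wedge\ell(1-g)$, so it kills $\Omega$. It also kills the first and third sums. The forms $d\log p_i(t)\wedge d\log p_j(u)$ are linearly independent, so all $B_{ij}$ vanish.

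Now $d\Omega=0$ gives $\partial A_{ij}/\partial w_k=0$ and $\partial C_{ij}/\partial v_k=0$. Thus $\Omega$ is a tensor in the $v_i$ alone plus a tensor in the $w_j$ alone. For generic $t',u,u'\in\mathbb C$, it follows that $\Omega_m$ kills
$$\xi(t,u)-\xi(t,u')-\xi(t',u)+\xi(t',u')\in\mathbb Q[\mathbb C(t)].$$
By Zagier's criterion, the left side of (3) is constant in $t$. It vanishes at $t=t'$. Continuity removes the genericity assumption. ∎

### Step 2. Partial fractions

On the plane $m_1+m_2+m_3=0$ consider the sextic form
$$N(m)=m_1m_2m_3(m_1-m_2)(m_2-m_3)(m_3-m_1).$$
Let $\partial_\gamma$ be the derivative in the direction $\gamma$. We have $N(\lambda)=-120$, so the three constants in (2) are
$$c_1=\frac{N(\lambda)}4,\qquad c_2=-\frac{N(\lambda)}{18},\qquad \kappa=\frac{\partial_\gamma N(\lambda)}{N(\lambda)}. \tag{4}$$
Indeed, the last quotient is $-1+\frac12+2+\frac15-\frac14=\frac{29}{20}$.

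**Lemma 2.** *For every sextic form $P$ on this plane and every $\rho\in S_3$,*
$$\sum_{k=1,2}c_k\sum_{\alpha\in R_k}\omega(\alpha)\,\omega(\rho^{-1}\alpha)P(\alpha)=
\begin{cases}-\omega(\rho\lambda)P(\rho\lambda)-\omega(\rho^{-1}\lambda)P(\lambda),&\rho\ne1,\\[2pt]
\frac13\big(\kappa P(\lambda)-\partial_\gamma P(\lambda)\big),&\rho=1.\end{cases}$$

*Proof.* The form $N$ has six simple zeros on the projective line. Three are given by the pairs $\pm\alpha\in R_1$, and three by the elements $\alpha\in R_2$.

Consider the value of the polynomial $N(m)/\langle m,\alpha\rangle$ at $m=\alpha$. It depends only on the orbit of $\alpha$, because $N$ and $\langle\,,\rangle$ both transform by the sign character. Since $\langle m,\gamma\rangle=m_3$ and $\langle m,\eta\rangle=m_1-m_2$, this value is $-2$ on $R_1$ and $18$ on $R_2$. Therefore
$$\frac{P(m)}{N(m)}-\frac{P(\lambda)}{N(\lambda)}=\Big(-\frac14\sum_{\alpha\in R_1}+\frac1{18}\sum_{\alpha\in R_2}\Big)\frac{P(\alpha)\,\langle\lambda,m\rangle}{\langle\lambda,\alpha\rangle\langle m,\alpha\rangle},$$
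because both sides are rational functions on the projective line that have the same polar parts and vanish at $\lambda$. Multiplying by $-N(\lambda)/\langle\lambda,m\rangle$ gives
$$\sum_kc_k\sum_{\alpha\in R_k}\frac{\omega(\alpha)P(\alpha)}{\langle m,\alpha\rangle}=\omega(m)\Big(P(\lambda)-\frac{N(\lambda)}{N(m)}P(m)\Big).$$

For $\rho\ne1$, put $m=\rho\lambda$ and $\varepsilon=\operatorname{sgn}\rho$. The claim follows from
$$1/\langle\rho\lambda,\alpha\rangle=\varepsilon\,\omega(\rho^{-1}\alpha),\qquad N(\rho\lambda)=\varepsilon N(\lambda),\qquad \varepsilon\,\omega(\rho\lambda)=-\omega(\rho^{-1}\lambda).$$
For $\rho=1$, put $m=\lambda+h\gamma$, so that $\omega(m)=1/(3h)$, and let $h\to0$. ∎

### Step 3. The factors involving both variables cancel

We verify the hypothesis of Lemma 1 for $\Xi$ in weight 7. Write $g\sim h$ if $\ell(g/h)\in H$. All coordinates of the triples in $X$ and $Y$ are $\sim1$. Hence every argument $g$ in (2) satisfies $g\sim1$ and $1-g\sim1-1/g$.

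For triples $x,z$ and $\tau=(12)$ we have
$$1-\frac{x^\gamma}{z^\gamma}=-\frac{\langle x,z\rangle}{x_2z_1},\qquad
1-\frac{x^\eta}{z^\eta}=\frac{\langle x,z\rangle\langle x,\tau z\rangle}{x_3^2z_1z_2},\qquad
1-\frac{z^\lambda}U=-\frac{\prod_{y\in Y}\langle z,y\rangle}{z_1z_2^2}.$$
The first two identities follow by expanding. The third is (1), since for $z=(-1-w,w,1)$ the brackets $\langle z,y\rangle$ are the $w-f_j(u)$. It holds equally with $X,T$ in place of $Y,U$.

The stabilizers of $\gamma$ and $\eta$ are $\{1\}$ and $\{1,\tau\}$. Permuting coordinates therefore gives
$$1-\frac{x^\alpha}{y^\beta}\sim\prod_{\rho:\ \rho\beta=\alpha}\langle x,\rho y\rangle,\qquad
1-\frac{x^{\rho\lambda}}U\sim\prod_{y\in Y}\langle x,\rho y\rangle,\qquad
1-\frac T{y^{\rho^{-1}\lambda}}\sim\prod_{x\in X}\langle x,\rho y\rangle. \tag{5}$$

Substitute (5) in $\Theta$, leaving the term $-\kappa[T/U]$ aside. Fix $x,y,\rho$ and collect the coefficient of $\ell(\langle x,\rho y\rangle)$. The arguments that contribute are the $x^m/(\rho y)^m$ for the following $m$:

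- $m=\alpha\in R_k$, with coefficient $c_k\,\omega(\alpha)\omega(\rho^{-1}\alpha)$;
- if $\rho\ne1$, also $m=\rho\lambda$ and $m=\lambda$, with coefficients $\omega(\rho\lambda)$ and $\omega(\rho^{-1}\lambda)$ respectively.

Now
$$P(m)=\ell\big(x^m/(\rho y)^m\big)^6$$
is a sextic form in $m$ with coefficients in $\mathrm{Sym}^6H$, so Lemma 2 applies to it coordinatewise. For $\rho\ne1$, the lemma says exactly that the collected coefficient is zero.

It remains to treat $\rho=1$. Put $s=\ell(T/U)$ and $e=\ell(1-T/U)$. Then $P(\lambda)=s^6$ and $\partial_\gamma P(\lambda)=6s^5\big(\ell(x^\gamma)-\ell(y^\gamma)\big)$. By (5) with $\rho=1$, every row and every column of the $3\times3$ matrix $\big(\ell(\langle x,y\rangle)\big)$ sums to $e$ modulo $H$. (Gangl uses the same relation in weight 4 [G1, §6].) Hence, modulo $H$ in the last factor,
$$\begin{aligned}
\Theta&\equiv\sum_{x,y}\Big(\frac\kappa3s^6-2s^5\big(\ell(x^\gamma)-\ell(y^\gamma)\big)\Big)\otimes\ell(\langle x,y\rangle)-\kappa s^6\otimes e\\
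&\equiv-2s^5\Big(\sum_x\ell(x^\gamma)-\sum_y\ell(y^\gamma)\Big)\otimes e .
\end{aligned}$$
This is zero, because $\prod_xx^\gamma=\prod_yy^\gamma=-1$ by (1). So $E=\mathcal L_7(\Xi)$ satisfies (3).

### Step 4. A limit

Fix $t$ and let $u\to\zeta=e^{\pi i/3}$. Every $f_j(u)$ tends to $\infty$, and $y^m$ is asymptotic to $\pm f_j(u)^{-m_3}$. Among the exponent vectors in (2), including the exponent $\lambda$ of $U$, only $\pm\gamma$ have $m_3=0$. So every argument tends to $0$ or $\infty$, except for the $x^\alpha/y^{\pm\gamma}$. Those terms cancel in pairs in the limit, because $y^{\pm\gamma}\to-1$ and $\omega(-\gamma)=-\omega(\gamma)$.

Thus $E(t,u)\to0$ as $u\to\zeta$. In the same way, $E(t,u)\to0$ as $t\to\zeta$ with $u$ fixed. Letting $u'\to\zeta$ in (3) gives $E(t,u)=E(t',u)$. Letting $t'\to\zeta$ then gives $E(t,u)=0$. This proves Theorem 1. ∎

## 4. Further consequences

### 4.1. An infinite family in weight 7

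Let $a\ne b$ be positive integers, and put $n=a+b$ and $\lambda=(-a,-b,n)$. Then $N(\lambda)\neq0$. No $\rho\lambda$ with $\rho\ne1$ is proportional to $\lambda$: the eigenlines of transpositions are zeros of $N$, and 3-cycles have no real eigenline. Put $\omega(m)=1/\langle\lambda,m\rangle$ and define $c_1,c_2,\kappa$ by (4).

For $T\in\mathbb C^\times$, let $X$ consist of the $n$ triples $(-1-w,w,1)$, counted with multiplicity, for which
$$(-1-w)^aw^b=1/T. \tag{6}$$
Define $Y$ in the same way from $U\in\mathbb C^\times$.

**Theorem 2.** *With these data, the element (2) satisfies $\mathcal L_7(\Xi)=0$ for all $T,U\in\mathbb C^\times$.*

Theorem 1 is the case $(a,b)=(1,2)$.

*Proof.* Let $C$ be the compact Riemann surface of the splitting field of (6) over $\mathbb C(T)$. Now $t,u$ denote points of $C$, and $F$ is the function field of $C\times C$. Choose $\zeta\in C$ above $T=0$. At $\zeta$, every root $w$ of (6) tends to $\infty$, and $w^nT\to\pm1$.

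It follows that a constant monomial in the functions $w$ and $1+w$, with $w$ running over the roots, is a root of unity. Indeed, it has total degree zero, so its $2n$-th power tends to $1$ at $\zeta$. Let the $p_i$ be a maximal multiplicatively independent subset of these functions. Their divisors are then linearly independent. Taking residues shows that the forms $d\log p_i$ are linearly independent too. Zagier's criterion holds on $C$ (see the appendix), so Lemma 1 holds with the same proof.

Lemma 2 holds with $\frac13$ replaced by $1/\langle\lambda,\gamma\rangle=\frac1n$. In Step 3 we now have
$$\prod_{y\in Y}\langle z,y\rangle=\pm\big(z_1^az_2^b-z_3^n/U\big),$$
so (5) is unchanged. The matrix is $n\times n$, which compensates for the factor $\frac1n$. Both $\prod w$ and $\prod(1+w)$ equal $\pm1/T$, so $\prod x^\gamma=\pm1$, and likewise for $Y$. Step 4 applies unchanged at $\zeta$. ∎

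### 4.2. Gangl's family in weight 4

Let $n\ge2$ and $T,U\in\mathbb C^\times$. Let $x_i$ and $y_j$ be the roots of $z^{n-1}(z-1)=T$ and $z^{n-1}(z-1)=U$ respectively. Put
$$\xi=n(n-2)\Big[\frac TU\Big]+\sum_{i,j}\Big(n^2\Big[\frac{1-x_i}{1-y_j}\Big]-(n-1)^2\Big[\frac{1-x_i^{-1}}{1-y_j^{-1}}\Big]-n^2(n-1)^2\Big[\frac{x_i}{y_j}\Big]\Big).$$
The identity of [G1, Theorem 4.1] is
$$\mathcal L_4(\xi)=A(T)-A(U),\qquad\text{where } A(T)=-n(n-1)^2\sum_i\mathcal L_4(1-x_i^{-1}).$$

To prove it, apply Lemma 1 on the splitting curve, as in §4.1. Put $s=\ell(T/U)$, $r=\ell(x_i/y_j)$ and $e=\ell(1-T/U)$. The coefficient of $\ell(x_i-y_j)$ in $\Theta$ is
$$n^2(s-(n-1)r)^3-(n-1)^2(s-nr)^3-n^2(n-1)^2r^3=(2n-1)s^3-3n(n-1)s^2r.$$
The rows and columns of $\big(\ell(x_i-y_j)\big)$ sum to $e$ modulo $H$, and $\prod x_i/\prod y_j=T/U$. Hence
$$\Theta\equiv\big(n(n-2)+n(2n-1)-3n(n-1)\big)s^3\otimes e=0.$$
So (3) holds. The function $\mathcal L_4(\xi)$ tends to $A(T)$ as $U\to\infty$, and to $-A(U)$ as $T\to\infty$. Also $A(T)\to0$ as $T\to\infty$, since $\mathcal L_4(1)=0$. Letting $U'\to\infty$ and then $T'\to\infty$ in (3) gives the identity. ∎

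## Appendix. Zagier's criterion

We recall the standard argument (compare [Z] and [R, §3]). It works for the function field $F$ of any compact Riemann surface.

Write $\log z=r+i\varphi$ and $\log(1-z)=r'+i\varphi'$. The series
$$G=\frac{2rs}{e^{2rs}-1}\sum_{m\ge1}\mathrm{Li}_m(z)s^{m-1}$$
satisfies
$$dG=G\cdot\Big(is\,d\varphi-\sum_{k\ge2}b_kr^{k-1}s^k\,dr\Big)-\frac{2rs}{e^{2rs}-1}\,d\log(1-z).$$
Take $\Re_m$ of the coefficient of $s^{m-1}$, using $b_k=0$ for odd $k\ge3$. This gives $d\mathcal L_2=r\,d\varphi'-r'\,d\varphi$ and, for $m\ge3$,
$$d\mathcal L_m=(-1)^m\mathcal L_{m-1}\,d\varphi-\sum_{k=2}^{m-2}b_kr^{k-1}\mathcal L_{m-k}\,dr-b_{m-1}r^{m-2}(r\,dr'-r'\,dr). \tag{7}$$

We prove the criterion by induction on $m$, allowing real coefficients $n_g$. The case $m=2$ follows from the formula for $d\mathcal L_2$.

Let $m\ge3$ and $\Omega_m(\xi)=0$. For a homomorphism $v:F^\times\to\mathbb R$, put $v\xi=\sum n_gv(g)[g]$. Contraction with $v$ shows that $\Omega_{m-1}(v\xi)=0$.

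Fix a generic point $p$ and a tangent vector at $p$. Evaluating $r$, $dr$ and $d\varphi$ there gives real-valued homomorphisms on the group generated by the $g$ and $1-g$. Extend them to $F^\times$. Now sum (7) over $\xi$. The last term contributes zero because $\Omega_m(\xi)=0$. Every other term contributes a multiple of
$$\mathcal L_{m-k}(v\,r^{k-1}\xi)(p),\qquad 1\le k\le m-2,\quad v\in\{dr,d\varphi\}.$$

Such a $v$ kills constants in that group. On the finitely many $g$, it therefore agrees with a real linear combination of valuations $\operatorname{ord}_Q$. By induction, $\mathcal L_{m-k}(\operatorname{ord}_Q\,r^{k-1}\xi)$ is constant. It vanishes at $Q$, since for each $g$ either $\operatorname{ord}_Qg=0$ or $g(Q)\in\{0,\infty\}$. Hence $d\mathcal L_m(\xi)=0$. ∎
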